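# Maximal rectangles need not have planar boundary supports: counterexamples, a corrected theorem, and an approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Basu Roy's *Covering Simple Orthogonal Polygons with Rectangles* states that every family of maximal rectangles in a simple orthogonal polygon has a planar support with respect to the boundary. This statement is false, so it has no proof at full strength. We give a counterexample with six rectangles, and another in which the family consists of all maximal rectangles. We give a short proof that the statement holds if no three rectangles pairwise pierce. We then recover its intended application, approximation schemes for Boundary Cover and Corner Cover, without using supports. The same proof gives an approximation scheme for covering the whole polygon, where the best previous ratio was 2.

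## 1. Introduction

Throughout, $P$ is a closed simple orthogonal polygon, and rectangles are closed and axis-parallel. A rectangle in $P$ is *maximal* if no other rectangle in $P$ contains it. For a family $\mathcal R$ of rectangles, let $\mathcal R_p=\{R\in\mathcal R:p\in R\}$. A *support* is a graph on $\mathcal R$ in which every nonempty $\mathcal R_p$ with $p\in\partial P$ induces a connected subgraph. The main theorem of [1] is the following.

> **Claim.** Every family of maximal rectangles of $P$ has a planar support.

### Previous results

*Interior Cover*, *Boundary Cover* and *Corner Cover* ask for the fewest rectangles in $P$ that cover $P$, $\partial P$ and the vertices of $P$, respectively.

- Culberson and Reckhow [2] proved the first two problems NP-hard for simple polygons.
- Franzblau [3] gave a 2-approximation for Interior Cover in simple polygons.
- Berman and DasGupta [4] gave a 4-approximation for Boundary Cover and, in simple polygons, a 2-approximation for Corner Cover. They also proved Interior and Boundary Cover APX-hard when holes are allowed.
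- Raman and Ray [5] proved that non-piercing regions have planar supports. Banik, Raman and Ray [6] obtained approximation schemes when each region is pierced by boundedly many others. Maximal rectangles satisfy neither hypothesis.

Basu Roy [1] combined the Claim with the local search framework of Mustafa and Ray [7] to deduce polynomial-time approximation schemes for Boundary and Corner Cover. The result is still cited as established [8], and I know of no other proof or correction.

### New results

**Theorem 1.** The Claim is false.

(a) It fails for six rectangles that form a minimum cover of their polygon.

(b) For every graph $G$, there are a polygon and a family of its maximal rectangles all of whose supports contain $G$ as a minor.

**Theorem 2.** There is a simple orthogonal polygon whose family of *all* maximal rectangles has no planar support.

The *piercing order* is defined by $I\times J\preceq I'\times J'$ if $I\subseteq I'$ and $J\supseteq J'$.

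**Theorem 3.** A family of maximal rectangles of $P$ with no chain of three in the piercing order has a planar support. "Three" cannot be replaced by "four".

For a finite set $X\subset P$, let $\mathrm{opt}(X)$ be the least number of rectangles in $P$, possibly degenerate, that cover $X$.

**Theorem 4.** Given $\varepsilon>0$, a simple orthogonal polygon $P$ with $n$ vertices, and a finite set $X\subset P$, one can cover $X$ by at most $\mathrm{opt}(X)+\varepsilon n$ rectangles in $P$ in time $f(\varepsilon)(n+|X|)^{O(1)}$.

**Corollary 5.** Boundary Cover, Corner Cover and Interior Cover have polynomial-time approximation schemes in simple orthogonal polygons.

The function $f$ is very large. The algorithm is not local search, and I do not decide whether the particular algorithm of [1] is an approximation scheme.

No lemma of [1] is used. Beyond elementary facts about the plane, we need three classical results.

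- **Hanani–Tutte [9].** Under every continuous map of $K_{3,3}$ into the plane, some two edges without a common vertex have intersecting images. This is used only for Theorem 2.
- **Lipton–Tarjan [10].** Given an $N$-vertex planar graph and $r\ge1$, one can find in polynomial time $O(N/\sqrt r)$ vertices whose deletion leaves components with at most $r$ vertices.
- **Basic solutions [11].** A feasible, bounded rational linear program with nonnegative variables and $s$ equations has an optimal solution with at most $s$ positive variables. One can be found in polynomial time.

## 2. Proof of Theorem 1

Fix $m$ and put $a_i=(i,\,m+1-i)$ for $1\le i\le m$. Let $R_{ij}$ be the rectangle with upper right corner $a_i$ and lower left corner $-a_j$. This double staircase also appears in [1], as an example for the antirectangle problem.

Take any nonempty family of these rectangles, and let $P$ be its union. Each member has the origin in its interior, so $P$ is a simple orthogonal polygon. No other point of $P$ is coordinatewise at least $a_i$, and no other point is coordinatewise at most $-a_j$. Hence every member is maximal in $P$.

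**(a)** Take $m=6$ and the following rectangles, named by their first index:

$$
\begin{aligned}
1:\ R_{12}&=[-2,1]\times[-5,6], & 4:\ R_{41}&=[-1,4]\times[-6,3],\\
2:\ R_{25}&=[-5,2]\times[-2,5], & 5:\ R_{56}&=[-6,5]\times[-1,2],\\
3:\ R_{34}&=[-4,3]\times[-3,4], & 6:\ R_{63}&=[-3,6]\times[-4,1].
\end{aligned}
$$

Each point below lies in exactly the two rectangles listed.

| Point | Rectangles | Point | Rectangles |
|---|---|---|---|
| $(1,5)$ | 1, 2 | $(-1,-5)$ | 1, 4 |
| $(2,4)$ | 2, 3 | $(-2,-4)$ | 1, 6 |
| $(3,3)$ | 3, 4 | $(-3,-3)$ | 3, 6 |
| $(4,2)$ | 4, 5 | $(-5,-1)$ | 2, 5 |
| $(5,1)$ | 5, 6 | | |

Each point is on $\partial P$, because moving it slightly away from the origin in both coordinates leaves all six rectangles. So every support contains all nine listed pairs as edges. They form $K_{3,3}$ with sides $\{1,3,5\}$ and $\{2,4,6\}$.

The cover is minimum because no rectangle in $P$ contains two of $a_1,\dots,a_6$.

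**(b)** We may assume that $G$ has no isolated vertices. Number its vertices and its edges, choose $m$ large enough, and take all $R_{ij}$ such that vertex $i$ is an end of edge $j$.

The boundary point $a_i$ forces the rectangles with first index $i$ to induce a connected subgraph. The boundary point $-a_j$ forces an edge between the two rectangles with second index $j$. Contracting the connected subgraphs exhibits $G$ as a minor. ∎

**Where the original proof fails.** The proof in [1] rests on two lemmas: the family of all maximal rectangles has a planar support, and this property passes to subfamilies.

In the union of all $m^2$ rectangles $R_{ij}$, each $\mathcal R_p$ is indexed by a product of two intervals. The $m\times m$ grid is therefore a planar support. The arguments for (a) and (b) apply unchanged in this polygon, so the second lemma is false. Its proof deletes the root $v$ of a depth-first tree and redirects each back edge $xv$ to a child $w$ of $v$. However, a set $\mathcal R_p$ containing $x$ and $v$ need not contain $w$.

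The next section refutes the first lemma.

## 3. Proof of Theorem 2

Let $P$ be the union of the unit cells shown by `#` or a letter. It is simple. It is invariant under a half-turn, which exchanges lower and upper case.

```
      x = -5 -4 -3 -2 -1  0  1  2  3  4  5
 y =  7    .  .  #  D  .  A  #  .  .  .  .
      6    .  .  C  #  #  #  B  .  .  .  .
      5    .  .  #  #  #  #  .  .  .  .  .
      4    .  .  #  #  #  #  .  e  #  f  .
      3    .  .  U  #  #  #  t  #  #  w  .
      2    .  .  .  #  #  #  #  #  #  #  .
      1    #  G  .  #  #  #  #  #  #  #  .
      0    H  #  #  #  #  #  #  #  #  #  h
     -1    .  #  #  #  #  #  #  #  .  g  #
     -2    .  #  #  #  #  #  #  #  .  .  .
     -3    .  W  #  #  T  #  #  #  u  .  .
     -4    .  F  #  E  .  #  #  #  #  .  .
     -5    .  .  .  .  .  #  #  #  #  .  .
     -6    .  .  .  .  b  #  #  #  c  .  .
     -7    .  .  .  .  #  a  .  d  #  .  .
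```

Maximal rectangles are unions of cells. Each lettered cell has a side on $\partial P$, and a maximal rectangle contains the midpoint of that side exactly when it contains the cell. So in any support, the rectangles containing a given lettered cell induce a connected subgraph.

Say that two cells *see* each other if some rectangle in $P$ contains both. The *window* of a cell is the product of the maximal horizontal and vertical runs of cells through it. Since $P$ has no holes, two cells see each other exactly when each lies in the other's window. This gives the following complete list, up to the half-turn.

| Cell | Window | Other lettered cells seen |
|---|---|---|
| a | $[-1,0]\times[-7,7]$ | A, b |
| b | $[-1,3]\times[-7,-6]$ | a, c |
| c | $[-1,3]\times[-7,-3]$ | b, d, u |
| d | $[2,3]\times[-7,4]$ | c, e, u |
| e | $[2,4]\times[-7,4]$ | d, f, w |
| f | $[2,4]\times[-1,4]$ | e, g, w |
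| g | $[4,5]\times[-1,4]$ | f, h, w |
| h | $[-5,5]\times[-1,0]$ | g, H |
| u | $[-4,3]\times[-7,-3]$ | c, d, T, W |
| w | $[-3,4]\times[-1,4]$ | e, f, g, t, U |
| t | $[-3,4]\times[-6,3]$ | w, U, T |

Each triple heading a row or column of the next table lies in a maximal rectangle. Choose one such rectangle for each triple.

| | **TWu** | **wef** | **UCD** |
|---|---|---|---|
| **twU** | t, T | w | U |
| **WEF** | W | F, G, H, h, g, f | E, D |
| **ucd** | u | d, e | c, b, a, A, B, C |

Each entry starts in its row's triple and ends in its column's triple, and its consecutive cells see each other. Hence any support has a path from the row's rectangle to the column's rectangle that uses only rectangles containing a cell of that entry.

By the first table, cells that see each other always lie in a common row or column of the second table. So paths whose entries share neither a row nor a column are vertex-disjoint. A planar support would thus give a map of $K_{3,3}$ into the plane contradicting the Hanani–Tutte theorem. ∎

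## 4. Proof of Theorem 3

For a maximal rectangle $R$, let $K_R$ be the convex hull of $R\cap\partial P$. Each side of $R$ shares a segment with $\partial P$, so $K_R$ has nonempty interior.

*If $R=I\times J$ and $R'=I'\times J'$ are incomparable, then $K_R$ and $K_{R'}$ have disjoint interiors.*

To prove this, we may assume that the interiors of $R$ and $R'$ meet. If $I\subseteq I'$, then $I\times(J\cup J')$ is a rectangle in $P$. Maximality gives $J'\subseteq J$, so $R\preceq R'$, a contradiction. By symmetry, neither pair of projections is nested. After reflections, we have

$$R=[a,b]\times[c,d],\quad R'=[a',b']\times[c',d'],\quad a<a'<b<b',\quad c<c'<d<d'.$$

A point of $R\cap\partial P$ avoids the interior of $R'$, so it has $x\le a'$ or $y\le c'$. It therefore lies on or below the line through $(a',d)$ and $(b,c')$. Symmetrically, $R'\cap\partial P$ lies on or above this line. This proves the assertion.

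Now choose a finite set $X\subset\partial P$ realizing every nonempty $\mathcal R_p$. As there is no chain of three, $\mathcal R$ splits into two antichains: its minimal elements and the rest. Glue two copies of $P$ along $\partial P$ to form a sphere, and assign one copy to each antichain.

For each $R$, place a vertex in the interior of $K_R$ in its copy, and join it by segments to the points of $X\cap R$. By the assertion, this draws the incidence graph of $\mathcal R$ and $X$ without crossings. Contract each $p\in X$ into one of its neighbours. The result is a planar graph on $\mathcal R$ in which each $\mathcal R_p$ is spanned by a star.

Finally, $R_{ij}\preceq R_{kl}$ exactly when $i\le k$ and $j\le l$. The sequence $2,5,4,1,6,3$ has no increasing subsequence of length four, so the family in Theorem 1(a) has no chain of four. ∎

## 5. Proof of Theorem 4

We apply separators to a planar graph on chords of $P$. After spending a few rectangles, we are left with pieces of bounded size, of which each rectangle serves at most two. A linear program then coordinates the pieces.

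The use of separators for additive approximation comes from [10]. Rounding by counting positive variables is as in [12], and choosing a good scale by averaging is in the spirit of [13].

### 5.1 Chords

Call $Y\subseteq X$ *feasible* if its bounding box lies in $P$. We must cover $X$ by few feasible sets.

Replace all coordinates of vertices and of points of $X$ by their ranks. Then push every edge of $P$ outward by $1/4$. Neither step changes which sets are feasible.

For $x\in X$, let $h(x)$ and $v(x)$ be the maximal horizontal and vertical segments in $P$ through $x$. We call them *chords*. A chord now meets $\partial P$ only at its two ends, which are not vertices. Two chords cross exactly when their ends alternate along $\partial P$.

**Lemma 6.** $Y$ is feasible if and only if $h(x)$ crosses $v(y)$ for all $x,y\in Y$.

*Proof.* If $Y$ is feasible, these chords cross in its bounding box. Conversely, if they all cross, the chords through the highest, lowest, leftmost and rightmost points of $Y$ contain the boundary of the box. As $P$ has no holes, it contains the box. ∎

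Two chords ending on the same pair of edges cross the same chords. Keep one representative for each pair of edges, and move each $x$ to the crossing of the representatives of $h(x)$ and $v(x)$, merging coincident points. By Lemma 6, feasibility is unchanged.

The horizontal chords now form a simple outerplanar graph on the $n/2$ vertical edges, so there are at most $n$ of them. The same holds for vertical chords. The points on one chord form a feasible set, so $\mathrm{opt}:=\mathrm{opt}(X)\le n$.

### 5.2 Cutting the boundary

A *cut set* $C$ is a finite set of points of $\partial P$, none of them an end of a chord. Relative to $C$ we use the following terms.

- The *arcs* are the components of $\partial P\setminus C$.
- The *type* of a chord is the set of arcs containing its ends. The chord is *proper* if its type has two elements.
- Join two chords if their types intersect. The resulting connected components are the *clusters*.

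Adding cuts only refines arcs and clusters. We use two facts. The first follows from alternation and the second from outerplanarity.

**(F1)** If two chords have disjoint types, then their types determine whether they cross. If they do cross, both are proper.

**(F2)** The proper horizontal chords have at most $2|C|$ types, and so do the proper vertical chords.

**Lemma 7.** For each $\delta>0$ there is an integer $r(\delta)\ge 1$ such that one can find, in polynomial time, a cut set of size at most $\delta n$ whose clusters have at most $r(\delta)$ chords each.

*Proof.* Make two chords adjacent if they have consecutive ends on $\partial P$. This graph is planar: draw the horizontal chords inside $\partial P$, redraw the vertical chords outside, and contract every chord.

By Lipton–Tarjan, deleting $O(n/\sqrt r)$ chords leaves components of size at most $r$. Cut immediately before and after both ends of each deleted chord. Each cluster is then a single deleted chord or lies in one remaining component. Take $r$ large enough. ∎

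**Lemma 8.** Every cut set $D$ extends to a cut set $D^+$ with $|D^+|\le9|D|$ such that the $D$-proper horizontal chords ending on any one $D^+$-arc all have the same $D$-type, and likewise for vertical chords.

*Proof.* Along a $D$-arc, list the ends of the proper horizontal chords. These chords are disjoint, so the ends of each type form a consecutive run. Add a cut just before each run, and do the same for vertical chords. Each type gives two runs, so (F2) bounds the number of new cuts by $8|D|$. ∎

The four ends of $h(x)$ and $v(x)$ divide $\partial P$ into four pieces. Write $\mathrm{NE}(x)$ for the piece running clockwise from the top end to the right end, and name the others $\mathrm{SE}(x)$, $\mathrm{SW}(x)$ and $\mathrm{NW}(x)$ accordingly.

Call $x$ *local* if one of these pieces contains no cut. In that case, *label* $x$ with one such direction, and call the arc containing that piece the *home* of $x$. Both $h(x)$ and $v(x)$ end on the home, so they lie in the same cluster, which we call the cluster of $x$.

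The next lemma is the geometric core of the proof.

**Lemma 9.** Let $C$ be any cut set.

(a) The nonlocal points can be partitioned into at most $2|C|$ feasible sets.

(b) In a feasible set of local points, either all points have the same cluster, or at most two homes occur.

*Proof.* (a) The four chord ends of a nonlocal point lie on four different arcs. Group the nonlocal points by the type of their horizontal chord. By (F2), there are at most $2|C|$ groups.

Let $x,y$ be in one group. The chords $v(y)$ and $h(y)$ cross and have disjoint types, and $h(x)$ has the same type as $h(y)$. By (F1), $v(y)$ crosses $h(x)$. So each group is feasible by Lemma 6.

(b) The chords through a feasible set form a full grid. Going clockwise around $\partial P$, we therefore meet their top ends from left to right, their right ends from top to bottom, their bottom ends from right to left, and their left ends from bottom to top. This has two consequences.

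- *Points with the same label have the same home.* For example, every $\mathrm{NE}(x)$ contains the stretch from the last top end to the first right end.
- *Points with adjacent labels have the same cluster.* By symmetry, suppose that $x$ is labelled NE, $y$ is labelled NW, and $x$ is at least as high as $y$. Then the left end of $h(x)$ lies in $\mathrm{NW}(y)$, and hence on the home of $y$.

If two adjacent labels occur, every label is equal or adjacent to one of them, so all points have the same cluster. Otherwise at most two labels occur, and hence at most two homes. ∎

### 5.3 Nested cut sets

Put $k=\lceil2/\varepsilon\rceil$, and define constants depending only on $\varepsilon$ by

$$\delta_0=\varepsilon/5,\qquad r_i=r(\delta_i/2),\qquad \delta_{i+1}=\frac{\delta_i}{18r_i}.$$

For $0\le i\le k$, let $S_i$ be the cut set given by Lemma 7 for $\delta_i/2$. Set

$$C_k=S_k,\qquad C_i=S_i\cup C_{i+1}^+\quad(0\le i<k).$$

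Then $C_0\supseteq\dots\supseteq C_k$, and every $C_i$-cluster has at most $r_i$ chords. Downward induction gives $|C_i|\le\delta_in$.

Let $L$ be the set of $C_0$-local points. From now on, homes are taken relative to $C_0$. By Lemma 9(a), we can cover $X\setminus L$ with at most $2\delta_0n$ feasible sets. It remains to cover $L$.

Partition $L$ into *$i$-blocks* according to $C_i$-cluster. Each $i$-block lies in one $(i+1)$-block, and points with the same home lie in the same block at every level. An $i$-block has at most $r_i^2$ points. It can be covered by at most $r_i$ feasible sets, one per horizontal chord.

### 5.4 A linear program for each level

Fix $0\le i<k$ and write $D=C_{i+1}$. If both chords of $x\in L$ are $D$-proper, define the *colour* of $x$ to be the ordered pair of their $D$-types. Other points have no colour.

The home of $x$ lies in a single $D^+$-arc. By Lemma 8, this arc determines the colour of $x$, if it has one. So the number $q$ of colours is at most $9|D|$, and

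$$r_iq\le9r_i\delta_{i+1}n\le\delta_0n/2. \tag{1}$$

Call two colours *compatible* if they are the colours of two points that lie in different $(i+1)$-blocks and form a feasible pair. Chords in different $D$-clusters have disjoint $D$-types. Hence compatible colours are distinct, and (F1) and Lemma 6 give:

**(F3)** The union of two monochromatic feasible sets with compatible colours is feasible.

A *plan* for an $i$-block is a partition of it into feasible sets, with some of the monochromatic sets *marked*. The number of plans for a block is bounded in terms of $\varepsilon$. For a plan $\pi$, let $u_\pi$ be its number of unmarked sets and $m_{\pi\gamma}$ its number of marked sets of colour $\gamma$.

Marked sets will be paired using (F3). Take a variable $\lambda_\pi\ge0$ for each plan of each $i$-block, and a variable $z_{\gamma\gamma'}\ge0$ for each unordered pair of compatible colours:

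$$
\begin{aligned}
\text{minimize}\quad&\sum_\pi u_\pi\lambda_\pi+\sum_{\{\gamma,\gamma'\}}z_{\gamma\gamma'}\\
\text{subject to}\quad&\sum_{\pi\text{ a plan for }B}\lambda_\pi=1&&\text{for each $i$-block }B,\\
&\sum_\pi m_{\pi\gamma}\lambda_\pi=\sum_{\gamma'}z_{\gamma\gamma'}&&\text{for each colour }\gamma.
\end{aligned}
$$

The program is feasible, since a plan need not mark anything. Let $V_i$ be its optimal value.

**Lemma 10.** One can compute a cover of $L$ by at most $V_i+\delta_0n/2$ feasible sets.

*Proof.* Take a basic optimal solution. If there are $s$ blocks, it has at most $s+q$ positive variables. Every block has at least one positive plan variable. Call a block *split* if it has more than one. Then

$$\#\{\text{split blocks}\}+\#\{\text{positive }z\text{-variables}\}\le q. \tag{2}$$

Cover each split block by at most $r_i$ feasible sets. In every other block, take the plan with $\lambda_\pi=1$ and output its unmarked sets.

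For each compatible pair, create $\lceil z_{\gamma\gamma'}\rceil$ containers, each with room for one marked set of colour $\gamma$ and one of colour $\gamma'$. By the colour equations, there is room for all marked sets of the chosen plans. Output the union of the sets in each container, which is feasible by (F3).

Beyond $V_i$, we pay at most $r_i$ per split block and at most $1$ per positive $z$-variable. By (2) and (1), the excess is at most $r_iq\le\delta_0n/2$. ∎

**Lemma 11.** For some $0\le i<k$, we have $V_i\le(1+1/k)\,\mathrm{opt}$.

*Proof.* Fix a partition of $L$ into at most $\mathrm{opt}$ feasible sets. For each $i$, we build an integral solution by treating each part $Y$ as follows.

If $Y$ lies in one $i$-block, put it unmarked into that block's plan, at cost 1.

Otherwise $Y$ does not lie in one $0$-block. By Lemma 9(b), $Y=Y'\cup Y''$, where each of $Y'$ and $Y''$ has a single home. These two sets lie in different $i$-blocks, and we put each into its block's plan. There are two cases.

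- *They also lie in different $(i+1)$-blocks.* Every chord through either set crosses a chord through the other, and the two chords have disjoint $C_{i+1}$-types. By (F1), all these chords are $C_{i+1}$-proper. So $Y'$ and $Y''$ are monochromatic, with compatible colours $\gamma$ and $\gamma'$. Mark both and add 1 to $z_{\gamma\gamma'}$, at cost 1.
- *They lie in the same $(i+1)$-block.* Leave both unmarked, at cost 2.

Cost 2 occurs only when $i+1$ is the first level at which $Y$ lies in a single block. For each $Y$, this happens for at most one $i$. Hence $\sum_{i<k}V_i\le(k+1)\,\mathrm{opt}$. ∎

The algorithm applies Lemma 10 for every $i<k$, keeps the smallest cover of $L$, and adds the cover of $X\setminus L$. Since $\mathrm{opt}\le n$, the number of sets used is at most

$$\mathrm{opt}+\frac nk+\frac{\delta_0n}{2}+2\delta_0n\le\mathrm{opt}+\varepsilon n.$$

Each of the $k$ programs has size polynomial in $n$ times a function of $\varepsilon$, which gives the stated running time. This proves Theorem 4. ∎

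### 5.5 Proof of Corollary 5

The lines through the edges of $P$ divide it into $O(n^2)$ cells. Maximal rectangles of positive area are unions of cells, and every feasible set of cell centres lies in such a rectangle. So each problem is that of covering a finite set $X$:

- For Interior Cover, take the centres of all cells.
- For Boundary Cover, take the centres of the cells with a side on $\partial P$.
- For Corner Cover, take the vertices of $P$. Here segments count as rectangles. This makes no difference under the assumption, made in [1, Appendix B], that no maximal rectangle is degenerate.

A simple orthogonal polygon has $(n+4)/2$ convex vertices. All three problems require covering them, and a rectangle in $P$ contains at most four. Each optimum therefore exceeds $n/8$. Applying Theorem 4 with $\varepsilon/8$ gives a $(1+\varepsilon)$-approximation. ∎
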